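\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
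\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oa}{\overline{0}}
\newcommand{\ob}{\overline{1}}
\newcommand{\tto}{\twoheadrightarrow}

\begin{document}

\title{Generic primitive ideals and star actions\\ via translation functors for the even part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulembier and Mazorchuk classified the primitive ideals of $\fq(n)$ and $\mathfrak{osp}(m|2n)$ in the generic region in terms of star actions of the Weyl group. We give a short proof which is the same for both families. To a weakly generic weight we attach an exact functor, from modules over the even part to supermodules, which preserves direct products and lattices of submodules. The primitive ideals, their inclusions and the star action are all read off from this functor. The proof needs a weaker genericity assumption than the original one, and it also gives all generic inclusions for non-integral weights of $\fq(n)$.
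\end{abstract}

\section{Introduction}

By results of Duflo \cite{Du} and Musson \cite{Mu}, each primitive ideal of a reductive Lie algebra, or of a simple classical Lie superalgebra, annihilates a simple highest weight module. For a superalgebra $\fg$ we write $J(\lambda)$ for the ideal with highest weight $\lambda$, and $I(\lambda)$ for the corresponding ideal of the even part $\fg_{\oa}$. Inclusions between the ideals $I(\lambda)$ are governed by the shifted action $\circ$ of the Weyl group $W$ and the left Kazhdan--Lusztig order, see \cite{Ja2, Vo}.

In \cite{CM}, Coulembier and Mazorchuk showed that far from the walls of the Weyl chambers the ideals $J(\lambda)$ follow the same pattern, once $\circ$ is replaced by a {\em star action} $\ast$. This action is due to Gorelik and Grantcharov \cite{GG} for $\fq(n)$, and to \cite{CM} for basic classical superalgebras. The main result of \cite{CM} consists of Theorem~9.2 and Proposition~9.6, for $\fq(n)$, and Theorem~10.1, for $\mathfrak{osp}(m|2n)$. For a dominant weakly generic $\lambda$ with $w_0\ast\lambda$ generic, it says that $J(w\ast\lambda)=J(\mu)$ holds precisely when $\mu=y\ast\lambda$ with $I(w\circ\lambda)=I(y\circ\lambda)$. It also matches the inclusions in the two orbits, completely for $\mathfrak{osp}(m|2n)$ and for integral generic weights of $\fq(n)$, and in part for other weights of $\fq(n)$.

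The proof in \cite{CM} treats the two families separately. For $\fq(n)$ it uses twisting functors, Kazhdan--Lusztig theory, the generators of the left cell relation in type~$A$ and Penkov's description of generic modules in \cite{Pe}. For $\mathfrak{osp}(m|2n)$ it uses parabolic reduction together with a case-by-case study of odd reflections. Later, Coulembier \cite{Co} described the whole primitive spectrum of a basic classical superalgebra through Harish-Chandra bimodules and twisting functors, and worked out the generic region from this. Chen and Coulembier \cite{CC} gave a description for all classical superalgebras in terms of completion functors. The case of $\mathfrak{gl}(m|n)$ is studied in \cite{CMu}.

In this paper we prove that for {\em every} weakly generic $\lambda$, every $w\in W$ and every weight $\mu$,
\[
J(w\ast\lambda)\subseteq J(\mu)\quad\Leftrightarrow\quad \mu=y\ast\lambda\ \mbox{ for some $y\in W$ with }\ I(w\circ\lambda)\subseteq I(y\circ\lambda).
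\]
This contains the three statements of \cite{CM} above. The simple $\fg$-module of highest weight $\lambda$ is the image of a map from an induced to a coinduced module. We extend this map to a natural transformation and take its image $F$. The functor $F$ preserves products and lattices of submodules, so it preserves and reflects inclusions of primitive ideals. One calculation in rank one then shows that $F$ turns $\circ$ into $\ast$. Apart from standard facts on highest weight modules, we only use two classical theorems on translation functors for Lie algebras, due to Jantzen and to Bernstein and Gelfand. No result of \cite{CM} enters this proof.

Several ingredients have precedents. The comparison of $\fg$-modules with $\fg_{\oa}$-modules of a fixed central character goes back to the equivalences for typical blocks of Penkov \cite{Pe} and Gorelik \cite{Go}. Projective functors for $\fg_{\oa}$ are applied to supermodules in \cite{CC, CCM}. Our $F$ is an instance of the familiar intermediate extension between a left and a right adjoint. Its construction opens with the semisimplicity argument of Lemma~7.2 in \cite{CM}, and formula \eqref{resF} below appears for integral generic weights of $\fq(n)$ in the proof of Proposition~8.19 there. Lemma~\ref{subquot} is folklore. It replaces Vogan's criterion from \cite{Vo}, see also Proposition~3.5 in \cite{CC}.

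The paper is arranged as follows. Section~\ref{secpre} fixes notation and Section~\ref{sectech} contains two lemmata, on annihilators and on translation functors. We construct $F$ in Section~\ref{secgen}, relate it to star actions in Section~\ref{secstar} and deduce the classification in Section~\ref{secprim}. Section~\ref{secI} is a supplement on superalgebras of type~I, which is not needed for the main theorem.

\section{Preliminaries}
\label{secpre}

The ground field is $\mC$, and modules need not be finitely generated. Until Section~\ref{secI}, $\fg$ is one of
\begin{eqnarray*}
&&\mathfrak{gl}(m|n),\ \ \mathfrak{osp}(m|2n),\ \ D(2,1;\alpha),\ \ G(3),\ \ F(4)\qquad\mbox{({\em basic})},\\
&&\fq(n),\ \ \mathfrak{sq}(n),\ \ \mathfrak{pq}(n),\ \ \mathfrak{psq}(n)\qquad\mbox{({\em $Q$-type})}.
\end{eqnarray*}
We fix a Borel subalgebra $\fb=\fh\oplus\fn^+$, the standard one for $Q$-type, see \cite{Mu2}. Its simple roots are linearly independent. For weights in $\fh_{\oa}^\ast$, we write $\nu\le\mu$ if $\mu-\nu$ is a sum of positive roots. Let $\rho_{\oa}$ and $\rho_{\ob}$ be the half sums of the even and the odd positive roots, and let $\rho=\rho_{\oa}-\rho_{\ob}$. The Weyl group $W$ of $\fg_{\oa}$ acts by
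\[w\circ\lambda=w(\lambda+\rho_{\oa})-\rho_{\oa}\qquad\mbox{and}\qquad w\cdot\lambda=w(\lambda+\rho)-\rho.\]
The Verma module and the simple module of highest weight $\lambda$ are $M(\lambda)$ and $L(\lambda)$ for $\fg$, where we ignore the parity change $\Pi$. For $\fg_{\oa}$ they are $M_{\oa}(\lambda)$ and $L_{\oa}(\lambda)$, with central character $\chi_\lambda:\cZ(\fg_{\oa})\to\mC$. We set $J(\lambda)=\Ann_{U(\fg)}L(\lambda)$ and $I(\lambda)=\Ann_{U(\fg_{\oa})}L_{\oa}(\lambda)$.

Supermodules over $\fg$, with even morphisms, are the same as modules over the algebra $R=U(\fg)\rtimes\mZ_2$ obtained by adjoining the parity operator. The restriction $\Res$ to (ungraded) $\fg_{\oa}$-modules has the left adjoint $\Ind=R\otimes_{U(\fg_{\oa})}-$ and the right adjoint $\Coind=\Hom_{U(\fg_{\oa})}(R,-)$. Let $E=\bigwedge\fg_{\ob}\oplus\bigwedge\fg_{\ob}$, a self-dual semisimple $\fg_{\oa}$-module. Then
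\begin{equation}\label{resind}
\Res\Ind\;\cong\; E\otimes-\;\cong\;\Res\Coind.
\end{equation}
The first isomorphism is the PBW theorem, and the second holds since $\Res\Coind$ is right adjoint to $\Res\Ind$. The set $\widetilde\Gamma$ of weights of $E$ is $W$-invariant and consists of the sums of distinct odd roots.

We order $\mC$ lexicographically, by real and then imaginary parts. A {\em chamber} is a non-empty set of weights $\nu$ obtained by prescribing, for each even root $\alpha$, whether $\langle\nu+\rho_{\oa},\alpha^\vee\rangle$ is positive or negative. The action $\circ$ permutes the chambers simply transitively. Hence distinct weights $\nu$ in one chamber have distinct $\chi_\nu$.

\begin{definition}
A weight $\lambda$ is {\em weakly generic} if $\lambda+\widetilde\Gamma$ lies in one chamber.
\end{definition}

This is Definition~7.1(i) in \cite{CM}. Defining chambers by real parts alone would only make the condition more restrictive. Generic weights, in the sense of \cite{CM}, are weakly generic.

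For a root $\alpha$ which is simple for $\fg_{\oa}$, the involution $\mu\mapsto s_\alpha\ast\mu$ of $\fh_{\oa}^\ast$ is defined as follows.
\begin{itemize}
\item If $\fg$ is basic, choose a Borel subalgebra $\cB(\alpha)$ with even part $\fb_{\oa}$ for which $\alpha$ or $\alpha/2$ is simple. If $L(\mu)$ has $\cB(\alpha)$-highest weight $\widetilde\mu$, then $L(s_\alpha\ast\mu)$ is the simple module with $\cB(\alpha)$-highest weight $s_\alpha\cdot\widetilde\mu$, where the shift is the $\rho$ of $\cB(\alpha)$.
\item If $\fg$ is of $Q$-type and $\alpha=\epsilon_i-\epsilon_{i+1}$, then $s_\alpha\ast\mu$ is $s_\alpha\circ\mu+\alpha$ if $\mu_i+\mu_{i+1}\neq0$, and $s_\alpha\circ\mu$ otherwise.
\end{itemize}
We do not assume any braid relations between these involutions.

\section{Annihilators and translation functors}
\label{sectech}

We write $L^S$ for the direct product of copies of $L$ indexed by a set $S$.

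\begin{lemma}\label{subquot}
Let $L$ and $L'$ be simple supermodules over a superalgebra $A$. Then $\Ann L\subseteq\Ann L'$ if and only if $L'$ or $\Pi L'$ is a subquotient of some $L^S$. The same holds, without $\Pi$, for modules over an algebra.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. If $\Ann L\subseteq\Ann L'$, then $L'$ or $\Pi L'$ is a quotient of $A/\Ann L$. The map $a\mapsto(av)_v$, where $v$ runs over the homogeneous elements of $L$, embeds $A/\Ann L$ in $L^{L_{\oa}}\oplus(\Pi L)^{L_{\ob}}$. A simple subquotient of this sum is a subquotient of one of its two terms.
\end{proof}

From now until the end of Section~\ref{secprim}, {\em we fix a weakly generic weight $\lambda$}. Set $X=\lambda+\widetilde\Gamma$ and let $\cM$ be the category of $\fg_{\oa}$-modules annihilated by $\ker\chi_\lambda$. For $\nu\in X$, let $D_\nu$ be the simple finite dimensional $\fg_{\oa}$-module with extremal weight $\nu-\lambda$. The translation functor $T_\nu$ sends $N\in\cM$ to the generalised $\chi_\nu$-eigenspace of $D_\nu\otimes N$. It is a direct summand of $D_\nu\otimes-$, so it is exact and commutes with products. Note that $T_\lambda$ is the identity.

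These are the two classical results which we need.
\begin{itemize}
\item[(J)] As $\lambda$ and $\nu$ lie in the same chamber, for all $w\in W$ we have
\[T_\nu M_{\oa}(w\circ\lambda)\cong M_{\oa}(w\circ\nu)\qquad\mbox{and}\qquad T_\nu L_{\oa}(w\circ\lambda)\cong L_{\oa}(w\circ\nu).\]
This is Jantzen's translation principle \cite{Ja1}. See Theorems~7.6 and~7.9 in \cite{Hu}, applied to the pair $w\circ\lambda$, $w\circ\nu$.
\item[(BG)] Let $G$ and $G'$ be direct summands of functors $D\otimes-$ on $\cM$, with $D$ finite dimensional and semisimple. If $w\circ\lambda$ is dominant, then evaluation at $M=M_{\oa}(w\circ\lambda)$ is a bijection from the natural transformations $G\to G'$ to $\Hom_{\fg_{\oa}}(GM,G'M)$. This is Theorem~3.5 in \cite{BG}.
\end{itemize}

Let $\cT$ be the category of functors on $\cM$ isomorphic to $\bigoplus_{\nu\in X}Y_\nu\otimes T_\nu$, for some finite dimensional vector spaces $Y_\nu$.

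\begin{lemma}\label{transl}
(i) Every natural transformation $\bigoplus Y_\nu\otimes T_\nu\to\bigoplus Y'_\nu\otimes T_\nu$ is given by linear maps $Y_\nu\to Y'_\nu$. In particular, $\cT$ is closed under images and evaluation at $L_{\oa}(\lambda)$ is fully faithful on $\cT$.

(ii) The functors $\Res\Ind$ and $\Res\Coind$ on $\cM$ belong to $\cT$.
\end{lemma}

\begin{proof}
Take $w$ and $M$ as in (BG). By (J), the $T_\nu M$ are Verma modules and the $T_\nu L_{\oa}(\lambda)$ are simple modules, with distinct central characters for distinct $\nu$. All of them have only scalar endomorphisms, so (i) follows from (BG).

The module $E\otimes M$ has a Verma flag with highest weights in $w\circ\lambda+\widetilde\Gamma=w\circ X$. This flag splits, because the $\chi_\nu$ are distinct and Verma modules have no self-extensions in $\cO$. So $E\otimes-$ agrees on $M$ with a functor in $\cT$, and is isomorphic to that functor by (BG). Now (ii) follows from \eqref{resind}.
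\end{proof}

\section{The functor of a weakly generic weight}
\label{secgen}

\begin{proposition}\label{functor}
There is a functor $F$ from $\cM$ to $\fg$-supermodules such that
\begin{itemize}
\item[(a)] $FL_{\oa}(\lambda)\cong L(\lambda)$;
\item[(b)] $\Res F\in\cT$, so that $F$ is exact and commutes with products;
\item[(c)] for each $N\in\cM$, the map $N'\mapsto FN'$ is a bijection from the submodules of $N$ to the submodules of $FN$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $V=L_{\oa}(\lambda)$ and $L=L(\lambda)$. The $\fg_{\oa}$-module generated by a highest weight vector of $L$ contains some $L_{\oa}(w\circ\lambda)$. So $L$ is a quotient of $\Ind L_{\oa}(w\circ\lambda)$, and $\Res L$ is semisimple by Lemma~\ref{transl}(ii) and (J). Hence $V$ is a direct summand of $\Res L$. Its inclusion and projection give, by adjunction,
\[\Ind V\tto L\hookrightarrow\Coind V.\]
The composite is adjoint to a map $\Res\Ind V\to V$. By Lemma~\ref{transl}, this map is the value at $V$ of a natural transformation $\Res\Ind\to T_\lambda$. We define $F$ as the image of the adjoint transformation $\Ind\to\Coind$. Then (a) is clear and (b) follows from Lemma~\ref{transl}.

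To prove (c), write $K^\chi$ for the generalised $\chi_\lambda$-eigenspace of a $\fg_{\oa}$-module $K$. This is an exact functor on the modules below, as $\cZ(\fg_{\oa})$ acts locally finitely on them. Since $\Res\Ind$ and $\Res F$ are in $\cT$, there are natural isomorphisms
\[(\Ind N)^\chi\cong Z\otimes N\qquad\mbox{and}\qquad (FN)^\chi\cong Y\otimes N,\]
with $Z$ and $Y$ finite dimensional, and $Y\neq0$ by (a). In particular, $FN'$ determines $N'$.

The action map $\Ind((FN)^\chi)\to FN$ restricts to a map $Z\otimes Y\otimes N\to Y\otimes N$, which is natural in $N$. By Lemma~\ref{transl}(i) it comes from a linear map $Z\to\End_{\mC}Y$, whose image we call $P$. For a $\fg_{\oa}$-submodule $K\subseteq Y\otimes N$, the supermodule $RK$ is the image of $\Ind K\to FN$, and therefore
\begin{equation}\label{generate}
(RK)^\chi=PK.
\end{equation}
Take $N=V$ and $K=Y'\otimes V$ for a non-zero subspace $Y'\subseteq Y$. As $FV$ is simple, \eqref{generate} gives $PY'=Y$. So $P$ generates the algebra $\End_{\mC}Y$, by Burnside's theorem.

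Now let $Q$ be a submodule of an arbitrary $FN$. By \eqref{generate}, $Q^\chi$ is stable under $P$, hence under $\End_{\mC}Y$. Thus $Q^\chi=Y\otimes N'=(FN')^\chi$ for a submodule $N'\subseteq N$. As a quotient of $\Ind N'$, the module $FN'$ is generated by $(FN')^\chi$, so $FN'\subseteq Q$. Finally,
\[Q/FN'\;\subseteq\; F(N/N')\;\subseteq\;\Coind(N/N')\qquad\mbox{and}\qquad (Q/FN')^\chi=0.\]
The equality shows that there is no non-zero $\fg_{\oa}$-map $Q/FN'\to N/N'$. By adjunction the inclusion is zero, so $Q=FN'$.
\end{proof}

Write $\Res F\cong\bigoplus Y_\nu\otimes T_\nu$. By (J), for each $w\in W$ we have
\begin{equation}\label{resF}
\Res FL_{\oa}(w\circ\lambda)\;\cong\;\bigoplus_{\nu\in X}Y_\nu\otimes L_{\oa}(w\circ\nu).
\end{equation}
So $FL_{\oa}(w\circ\lambda)$ is in category $\cO$, and it is simple by (c). It remains to find its highest weight.

\section{Star actions}
\label{secstar}

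\begin{lemma}\label{rankone}
Let $\alpha$ be simple for $\fg_{\oa}$ and let $s=s_\alpha$. Assume that $\Res L(\mu)$ and $\Res L(\mu')$ are semisimple, and that the highest weights of their simple summands form the sets $C$ and $s\circ C$, where $C$ lies in one chamber. Then $\mu'=s\ast\mu$.
\end{lemma}

\begin{proof}
The set $C$ only depends on the module and on $\fb_{\oa}$. In the basic case we may therefore assume that $\fb=\cB(\alpha)$. Let $\beta$ be the odd positive root proportional to $\alpha$ if there is one, and let $\beta=0$ otherwise. Then $\beta$ is zero or simple, and $s$ permutes the odd positive roots other than $\beta$. In the basic case this gives $s\ast\mu=s\cdot\mu=s\circ\mu+\beta$.

We have $\mu\in C$ and $\mu'\in s\circ C$, and the claim is symmetric in $\mu$ and $\mu'$. So we may assume that $\langle\mu+\rho_{\oa},\alpha^\vee\rangle<0$. In particular, $a:=\langle\mu,\alpha^\vee\rangle$ is neither $0$ nor $1$.

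For $\nu\in C$, the module $L_{\oa}(\nu)$ is a quotient of $\Res M(\mu)$. The Verma flag of the latter shows that $\mu-\nu$ is a sum of distinct odd positive roots. Hence $s\circ\nu\le s\circ\mu+\beta$. As $\mu'$ is the largest element of $s\circ C$, we find
\[s\circ\mu\;\le\;\mu'\;\le\; s\circ\mu+\beta\;=\;s\circ(\mu-\beta).\]
So $\mu'=s\circ\mu+\beta$ if $\mu-\beta\in C$, and $\mu'=s\circ\mu$ otherwise. This settles the case $\beta=0$. In the other cases we must decide whether $L(\mu)$ has a non-zero vector of weight $\mu-\beta$ killed by $\fn^+_{\oa}$.

Let $\beta=\alpha/2$. Take a highest weight vector $v$ and non-zero $e\in\fg_\beta$, $f\in\fg_{-\beta}$. Then $efv$ is a non-zero multiple of $av$, so $fv\neq0$. Since $\beta$ is simple and odd, $\fn^+_{\oa}$ kills $fv$. Thus $\mu-\beta\in C$, as required.

Let $\beta=\alpha=\epsilon_i-\epsilon_{i+1}$, so that $\fg$ is of $Q$-type, and set $c=\mu_i+\mu_{i+1}$. Consider the matrices $e=e_{i,i+1}$, $f=e_{i+1,i}$, $h=e_{ii}-e_{i+1,i+1}$ and their odd copies $\bar e,\bar f,\bar h$. We have $[e,\bar f]=[\bar e,f]=\bar h$, and both $[\bar e,\bar f]$ and $\bar h^2$ act on $L(\mu)_\mu$ as $c$. Every vector of weight $\mu-\alpha$ has the form $z=fx+\bar fy$ with $x,y\in L(\mu)_\mu$, and
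\[ez=ax+\bar hy,\qquad \bar ez=\bar hx+cy.\]
So $\fn^+_{\oa}$ kills $z$ precisely when $x=-\bar hy/a$, and then $\bar ez=c(1-1/a)y$. As $L(\mu)$ is simple, such a $z$ is non-zero if and only if $\bar ez\neq0$. Thus $\mu-\alpha\in C$ if and only if $c\neq0$, which matches the definition of $s\ast\mu$.
\end{proof}

\begin{corollary}\label{star}
For $w=s_{\alpha_1}\cdots s_{\alpha_k}\in W$, the weight $w\ast\lambda:=s_{\alpha_1}\ast\cdots\ast s_{\alpha_k}\ast\lambda$ depends neither on the expression for $w$ nor on the choice of the $\cB(\alpha)$. It lies in the chamber of $w\circ\lambda$, and
\[FL_{\oa}(w\circ\lambda)\cong L(w\ast\lambda).\]
\end{corollary}

\begin{proof}
The isomorphism follows by induction on $k$ from Proposition~\ref{functor}(a), equation \eqref{resF} and Lemma~\ref{rankone}. Its left-hand side only depends on $w$, and has its highest weight in $w\circ X$.
\end{proof}

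\section{Primitive ideals in the generic region}
\label{secprim}

\begin{theorem}\label{main}
Let $\lambda$ be weakly generic, $w\in W$ and $\mu\in\fh_{\oa}^\ast$. Then $J(w\ast\lambda)\subseteq J(\mu)$ if and only if there is $y\in W$ with
\[\mu=y\ast\lambda\qquad\mbox{and}\qquad I(w\circ\lambda)\subseteq I(y\circ\lambda).\]
\end{theorem}

\begin{proof}
Set $V=L_{\oa}(w\circ\lambda)$. By Corollary~\ref{star} and Proposition~\ref{functor}, we have $L(w\ast\lambda)^S\cong F(V^S)$, and the simple subquotients of this module are the $FV'$ with $V'$ a simple subquotient of $V^S$. We apply Lemma~\ref{subquot} to both $U(\fg)$ and $U(\fg_{\oa})$. It shows that $J(w\ast\lambda)\subseteq J(\mu)$ if and only if $L(\mu)\cong FV'$, up to parity, for a simple module $V'$ with $I(w\circ\lambda)\subseteq\Ann V'$.

Such a $V'$ has central character $\chi_\lambda$ and is a direct summand of $\Res L(\mu)\in\cO$. Hence $V'\cong L_{\oa}(y\circ\lambda)$ for some $y\in W$. For this module, $FV'\cong L(y\ast\lambda)$ by Corollary~\ref{star}.
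\end{proof}

Let $W_\lambda$ be the integral Weyl group of $\lambda$, and let $W^\lambda$ be the set of $x\in W$ which keep all positive $\lambda$-integral even roots positive. The next statement contains Theorem~9.2, Proposition~9.6 and Theorem~10.1 of \cite{CM}.

\begin{corollary}\label{classification}
Let $\lambda$ be weakly generic, $w_1,w_2\in W$ and $\mu\in\fh_{\oa}^\ast$.

(i) We have $J(w_1\ast\lambda)\subseteq J(w_2\ast\lambda)$ if and only if $I(w_1\circ\lambda)\subseteq I(w_2\circ\lambda)$.

(ii) We have $J(w_1\ast\lambda)=J(\mu)$ if and only if $\mu=y\ast\lambda$ for some $y\in W$ with $I(w_1\circ\lambda)=I(y\circ\lambda)$.

(iii) Let $\lambda$ be dominant, and let $x_i\in W^\lambda$ and $u_i,v_i\in W_\lambda$ for $i=1,2$. If $u_i$ and $v_i$ lie in the same left cell and $v_2\le_Lv_1$ in the left Bruhat order, then $J(x_1u_1\ast\lambda)\subseteq J(x_2u_2\ast\lambda)$.
\end{corollary}

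\begin{proof}
The map $y\mapsto y\ast\lambda$ is injective by Corollary~\ref{star}, so (i) and (ii) follow from Theorem~\ref{main}. Part (iii) rewrites a case of (i) by means of the known results for Lie algebras, namely $I(x_iu_i\circ\lambda)=I(u_i\circ\lambda)=I(v_i\circ\lambda)$ and $I(v_1\circ\lambda)\subseteq I(v_2\circ\lambda)$. For these, see Chapter~5 and Sections~14.15 and~16.4 in \cite{Ja2}.
\end{proof}

\begin{remark}{\rm
The assumption in \cite{CM} that $w_0\ast\lambda$ is generic has not been used. For $\fq(n)$, part (i) needs neither integrality nor the bound $n\le5$ from Remark~9.3 in \cite{CM}. Corollary~\ref{star} also recovers Theorem~8.10 and Proposition~8.17 of that paper.}
\end{remark}

\section{A supplement on superalgebras of type I}
\label{secI}

Let now $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ be classical of type~I, with $\fb=\fb_{\oa}\oplus\fg_1$. Theorem~11.1 in \cite{CM} is a separate statement for these algebras. It consists of Letzter's equivalence $J(\lambda)=J(\mu)\Leftrightarrow I(\lambda)=I(\mu)$ from \cite{Le}, and of the same equivalence for inclusions when $\mu\in W\cdot\lambda$. Lemma~\ref{subquot} shortens this too.

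\begin{proposition}\label{typeI}
(i) If $I(\lambda)\subseteq I(\mu)$, then $J(\lambda)\subseteq J(\mu)$.

(ii) If $J(\lambda)=J(\mu)$, then $I(\lambda)=I(\mu)$.

(iii) Assume that the $\mZ$-grading is given by $\operatorname{ad}H$ for some $H\in\fh$, and that $\mu\in W\cdot\lambda$. If $J(\lambda)\subseteq J(\mu)$, then $I(\lambda)\subseteq I(\mu)$.
\end{proposition}

\begin{proof}
The algebra $U=U(\fg)$ is $\mZ$-graded. So is $L(\lambda)=L_0\oplus\cdots\oplus L_{-d}$, where $L_0=L_{\oa}(\lambda)$ and $L_{-d}\neq0$.

(i) By Lemma~\ref{subquot}, $L_{\oa}(\mu)\cong N'/N''$ with $N''\subseteq N'\subseteq L_0^S$. The subquotient $UN'/UN''$ of $L(\lambda)^S$ has top component $N'/N''$, so it contains a highest weight vector of weight $\mu$. Hence $L(\mu)$ is a subquotient of $L(\lambda)^S$.

(ii) We have $U_kL(\lambda)=0$ for $k>d$, and $U_dL(\lambda)=L_0$ by simplicity. So $J(\lambda)$ determines $d$, and then also $I(\lambda)=\{u\in U(\fg_0)\,|\,uU_d\subseteq J(\lambda)\}$.

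(iii) As $H$ is central in $\fg_0$, we have $\lambda(H)=\mu(H)$. So one polynomial $p(H)$ projects both $L(\lambda)$ and $L(\mu)$ onto their top components. For $u\in I(\lambda)$ we get $up(H)\in J(\lambda)\subseteq J(\mu)$, which means that $u\in I(\mu)$.
\end{proof}

The element $H$ exists except for $\mathfrak{sl}(n|n)$, $\mathfrak{psl}(n|n)$ and the derived algebra of the periplectic superalgebra. We do not prove (iii) for these three families. The following example shows that it can fail for the first two, so the second half of Theorem~11.1 in \cite{CM} needs a restriction.

\begin{example}{\rm
We describe a simple highest weight module of $\mathfrak{gl}(4|4)$ by a word. A Borel subalgebra corresponds to a shuffle of the $\epsilon_i$ and $\delta_j$. If $\lambda+\rho=\sum a_i\epsilon_i-\sum b_j\delta_j$ for this Borel subalgebra, we write $a_i$ in place of $\epsilon_i$ and $\overline{b_j}$ in place of $\delta_j$. The odd reflections
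\[a\,\bar b\sim\bar b\,a\quad(a\neq b),\qquad a\,\bar a\sim\overline{a+1}\;(a+1)\]
preserve the module. For integers $a<b$, the moves $a\,b\to b\,a$ and $\bar b\,\bar a\to\bar a\,\bar b$ can only enlarge its annihilator. See Lemmata~2.3 and~4.8 in \cite{CM} for these rules. We have
\begin{align*}
2143\bar4\bar3\bar1\bar2&\sim 21\bar5\bar454\bar1\bar2\to 21\bar4\bar554\bar1\bar2\sim 2132\bar2\bar3\bar1\bar2\to 2132\bar1\bar2\bar2\bar3\\
&\sim\bar33232\bar2\bar2\bar3\to\bar33322\bar2\bar2\bar3\sim\bar333\bar323\bar2\bar3\to\bar333\bar332\bar2\bar3\sim 2310\bar0\bar1\bar2\bar3.
\end{align*}
Adding $1$ to all letters does not change the restriction to $\mathfrak{sl}(4|4)$. For that algebra we thus have $J(\lambda)\subseteq J(\mu)$, where $\lambda=2143\bar4\bar3\bar1\bar2$ and $\mu=3421\bar1\bar2\bar3\bar4\in W\cdot\lambda$. However, $3$ precedes $4$ in $\mu$ but not in $\lambda$. So $I(\lambda)\not\subseteq I(\mu)$, by monotonicity of the $\tau$-invariant (see Chapter~5 in \cite{Ja2}). The identity matrix acts by zero on both modules, so the same holds for $\mathfrak{psl}(4|4)$.}
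\end{example}

\end{document}
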